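\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\diag}{\mathtt{diag}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Multiuser MIMO Secrecy Transmission: Uplink-Downlink Duality and Globally Optimal Signaling in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The secrecy capacity region of the Gaussian multiple-input multiple-output (MIMO) broadcast channel with an external eavesdropper is known to be achieved by secret dirty-paper coding. Evaluating this region and finding the covariances that attain it is a non-convex problem, which for two or more receivers has been handled by local methods. In this paper, we solve it for any numbers of receivers and antennas, with no degradedness assumption, under sum-power, per-antenna and interference-power constraints. A change of variables removes the eavesdropper and leaves a broadcast channel whose noise covariances are indefinite. First, for single-antenna receivers and any given encoding order, we show that power minimization under secrecy rate targets is solved exactly by one semidefinite relaxation (SDR), all of whose optimal solutions have rank one. Next, for multi-antenna receivers, we establish an uplink-downlink duality: the secrecy capacity region is the intersection of the capacity regions of an explicit family of ordinary multiple-access channels. The search over this family consists of nested convex problems. Finally, we map the uplink solution back to the downlink in closed form. This gives a deterministic algorithm that finds covariances within $\xi$ of the maximum weighted secrecy sum-rate in time polynomial in the input size and $\log(1/\xi)$.
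\end{abstract}

\section{Introduction}
Wireless signals can be overheard by any nearby device, and multiple transmit antennas are an effective means of keeping them confidential at the physical layer. Since an access point usually serves many users at once, a basic design question is which secrecy rates they can have together, and which transmit covariances deliver those rates.

For one legitimate receiver the question has been answered. The secrecy capacity of the multiple-input multiple-output (MIMO) wiretap channel was found in \cite{KW,OH,LS}. In \cite{KW,OH} it was expressed as a saddle value over the input covariance and a noise correlation, and in \cite{LC} this saddle problem was solved by a globally convergent barrier method. For a single-antenna receiver, semidefinite programming solutions were given in \cite{LiMa}. For $K$ receivers and an external eavesdropper, Ekrem and Ulukus \cite{EU} proved that dirty-paper coding (DPC) with stochastic encoding achieves the secrecy capacity region; see also \cite{BMK} for $K=2$. Their description is a union over covariance matrices of rates that are differences of concave functions, so it does not say how to compute the region. An iterative method for the secrecy sum-rate was studied in \cite{Park}. Qi, Vaezi and Poor \cite{QVP} pointed out that the optimal signaling was unknown. They determined the best encoding order for given rate weights and applied block successive maximization to the remaining non-convex problem. To our knowledge, neither a convex characterization of the region nor a polynomial-time algorithm for it has been given for $K\ge2$.

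Without an eavesdropper, the same difficulty is removed by the duality between the broadcast channel (BC) and the multiple-access channel (MAC) \cite{VJG,Yu,ZZL}. To extend it, we take up an idea of Xu, Liu and Zhang \cite{XLZ} from simultaneous wireless information and power transfer. They absorbed the energy receivers into a noise covariance that need not be positive semidefinite. They showed that semidefinite relaxation (SDR) is nevertheless tight, that a dedicated beam which cannot be cancelled is useless, and that uplink-downlink duality survives. An eavesdropper is harder to absorb than an energy receiver, because it enters every rate through a log-determinant. We show that it too becomes an indefinite noise covariance, now on the downlink side, once each transmit covariance is replaced by the eavesdropper's estimation error covariance.

First, we consider single-antenna receivers with given secrecy rate targets. Each target becomes a matrix-valued signal-to-interference-plus-noise ratio (SINR) constraint with indefinite noise. We prove that the resulting SDR is tight for every channel realization (Proposition \ref{p:sdr}).

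Next, we consider general MIMO receivers. We prove that the secrecy capacity region is an intersection of ordinary MAC capacity regions (Proposition \ref{p:region}), and that the best MAC for given weights is found by convex optimization (Proposition \ref{p:strong}). We then recover the downlink covariances and obtain a polynomial-time algorithm (Proposition \ref{p:alg}).

Section \ref{s:model} states the model and the change of variables. Sections \ref{s:sdr} and \ref{s:dual} give the solutions by SDR and by duality. Section \ref{s:ex} works out an example, and Section \ref{s:con} concludes. Proofs are collected in the Appendix.

{\it Notations:} We write $X^H$ for the conjugate transpose, $\tr(X)$ for the trace, and $\|X\|$ and $\|X\|_F$ for the spectral and Frobenius norms. The symbols $\succeq$ and $\succ$ denote the semidefinite order, and monotonicity of matrix maps refers to this order. Logarithms are natural.

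\section{System Model and Problem Formulation}\label{s:model}
A transmitter with $M$ antennas sends independent messages to $K$ receivers. Receiver $k$ has $N_k$ antennas and the eavesdropper has $N_e$. They observe
\begin{align}
y_k=H_kx+z_k,\qquad y_e=Gx+z_e,
\end{align}
where the channels are fixed and known and the noises are standard complex Gaussian. The information that the eavesdropper obtains about all messages jointly must vanish per channel use. The average transmit covariance must lie in
\begin{align*}
\cS=\{S\succeq0:\ \tr(S)\le P,\ \tr(F_lS)\le P_l,\ l=1,\ldots,L\},
\end{align*}
where $F_l\succeq0$ and $P,P_l>0$. No other assumption is made.

Let $W_k\succeq0$ be the covariance for receiver $k$, and let $S_k=\sum_{j\le k}W_j$ with $S_0=0$. If the messages are encoded in the order $K,\ldots,1$, secret DPC gives the rates
\begin{align}
R_k={}&\log\frac{\det(I+H_kS_kH_k^H)}{\det(I+H_kS_{k-1}H_k^H)}\nonumber\\
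&-\log\frac{\det(I+GS_kG^H)}{\det(I+GS_{k-1}G^H)}.\label{e:rate}
\end{align}
Other orders are obtained by relabeling. Let $\cC$ be the convex hull of all nonnegative tuples that are dominated by the rates of some order and some $\{W_k\}$ with $S_K\in\cS$. By \cite{EU}, $\cC$ is the secrecy capacity region.\footnote{The theorem of \cite{EU} is stated for real channels under a matrix covariance constraint. One passes to a set of covariances by taking a union, as in \cite{WSS}. All our results are proved for the set $\cC$ as defined here, and they hold over the reals with the same proofs.}

We study two problems. The first is to meet targets $r_k>0$ with a given order and the least power:
\begin{align*}
\mathtt{(P1)}:\ \min_{\{W_k\succeq0\}}\ &\tr(S_K)\\
\mathtt{s.t.}\ \ &R_k\ge r_k,\ \forall k,\quad S_K\in\cS.
\end{align*}
The second is to maximize a weighted secrecy sum-rate:
\begin{align*}
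\mathtt{(P2)}:\ \max_{\{W_k\succeq0\}}\ \sum_k\mu_kR_k\quad\mathtt{s.t.}\ S_K\in\cS.
\end{align*}
In $\mathtt{(P2)}$ the receivers are labeled so that $0<\mu_1\le\cdots\le\mu_K=1$. We put $\delta_k=\mu_k-\mu_{k-1}$, with $\mu_0=0$. This order is optimal \cite{QVP}, as will also follow from our proof, so $\mathtt{(P2)}$ traces the boundary of $\cC$. Both problems are non-convex.

Before solving them, we change variables. Let
\begin{align}
\sigma(S)=S-SG^H(I+GSG^H)^{-1}GS.\label{e:sigma}
\end{align}
This is the covariance of a Gaussian input with covariance $S$ conditioned on $y_e$. Put
\begin{align}
\Sigma_k=\sigma(S_k),\qquad V_k=\Sigma_k-\Sigma_{k-1},\label{e:change}
\end{align}
and let $\cD=\sigma(\cS)$ and $\cO=\{\Sigma\succeq0:G\Sigma G^H\prec I\}$. Define
\begin{gather*}
J_k=\begin{bmatrix}H_k\\G\end{bmatrix},\qquad
\Omega_k=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\\
A_k=J_k^H\Omega_kJ_k=H_k^HH_k-G^HG,\\
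B_k(\Sigma)=(I+A_k\Sigma)^{-1}A_k=J_k^H(\Omega_k+J_k\Sigma J_k^H)^{-1}J_k.
\end{gather*}

\begin{proposition}\label{p:change}
\begin{enumerate}
\item The map $\sigma$ is a bijection from the positive semidefinite cone onto $\cO$. Both $\sigma$ and $\sigma^{-1}$ are monotone and preserve the rank of differences.
\item $\{W_k\}$ satisfies $W_k\succeq0$ and $S_K\in\cS$ if and only if $V_k\succeq0$ for all $k$ and $\Sigma_K\in\cD$. The set $\cD$ is compact and convex. It consists of the $\Sigma\succeq0$ for which
\begin{align}
\begin{bmatrix}S-\Sigma&SG^H\\GS&I+GSG^H\end{bmatrix}\succeq0\label{e:lmi}
\end{align}
holds for some $S\in\cS$.
\item The rates are
\begin{align}
R_k&=\log\frac{\det(\Omega_k+J_k\Sigma_kJ_k^H)}{\det(\Omega_k+J_k\Sigma_{k-1}J_k^H)}\nonumber\\
&=\log\det\big(I+V_kB_k(\Sigma_{k-1})\big).\label{e:newrate}
\end{align}
\item $B_k$ is nonincreasing on $\cO$, and $I+V_k^{1/2}B_k(\Sigma_{k-1})V_k^{1/2}\succ0$. Decreasing any $V_j$, $j\neq k$, within the positive semidefinite cone does not decrease $R_k$.
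\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Given in Appendix \ref{a:change}.
\end{IEEEproof}

Thus (\ref{e:newrate}) is the DPC rate of a BC with no eavesdropper, with channels $J_k$, \emph{indefinite} noise covariances $\Omega_k$, and the convex transmit constraint $\cD$. We move freely between $\{W_k\}$ and $\{V_k\}$ below. By part 4, a receiver with a negative rate can be switched off, by setting $V_k=0$, at no cost to the others. Hence all rates are nonnegative at an optimum of $\mathtt{(P2)}$.

\section{Single-Antenna Receivers: Solution via Semidefinite Relaxation}\label{s:sdr}
In this section $N_k=1$ for all $k$, while $N_e$ is arbitrary. Let $\gamma_k=e^{r_k}-1$. We write the usual linearized SINR constraint for the channel $J_k$ and the noise $\Omega_k$, and read it as a matrix inequality. This gives the semidefinite program
\begin{align*}
\mathtt{(SDR1)}:\ &\min_{\{V_k\succeq0\},\,S\in\cS}\ \tr(S)\\
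\mathtt{s.t.}\ \ &J_k\Big(\frac{V_k}{\gamma_k}-\sum_{j<k}V_j\Big)J_k^H\succeq\Omega_k,\ \forall k,\\
&\text{(\ref{e:lmi}) holds with }\Sigma=\textstyle\sum_kV_k.
\end{align*}

\begin{proposition}\label{p:sdr}
$\mathtt{(P1)}$ is feasible if and only if $\mathtt{(SDR1)}$ is, and their optimal values are equal. Every optimal solution of $\mathtt{(SDR1)}$ has $\mathtt{rank}(V_k)=1$ for all $k$. The matrices $W_k=\sigma^{-1}(\Sigma_k)-\sigma^{-1}(\Sigma_{k-1})$ then have rank one and solve $\mathtt{(P1)}$.
\end{proposition}
\begin{IEEEproof}
Given in Appendix \ref{a:sdr}.
\end{IEEEproof}

One beam per receiver is therefore optimal, whatever the numbers of eavesdropper antennas and power constraints.

\begin{remark}
Artificial noise corresponds to an extra layer below $W_1$ with no rate target. By Proposition \ref{p:change}, deleting that layer in the variables $\{V_k\}$ saves power and lowers no rate. This parallels the absence of a dedicated energy beam for Type I receivers in \cite{XLZ}. For $G=0$, $\mathtt{(SDR1)}$ is the DPC version of the relaxation in \cite{BO}, and the case $K=1$ is covered by \cite{LiMa}. For $K\ge2$, the leakage of each beam depends on the other beams, and (\ref{e:change}) is what makes the constraints linear.
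\end{remark}

\section{General Solution Based on Uplink-Downlink Duality}\label{s:dual}
We now allow any $N_k$ and turn to $\mathtt{(P2)}$. We first construct a family of virtual uplinks, then show that it leaves no duality gap, and last give the algorithm.

\subsection{The Virtual Uplink}
Let $\Phi=(\Phi_1,\ldots,\Phi_K)$, where $\Phi_k$ is $N_k\times N_e$. Throughout, $\Phi$ ranges over tuples with $\|\Phi_k\|<1$. Applying the filter $[I,\,-\Phi_k]$ to the channel $J_k$ and the noise $\Omega_k$ gives
\begin{align}
\tilde H_k=H_k-\Phi_kG,\qquad Z_k=I-\Phi_k\Phi_k^H\succ0.
\end{align}
This is an ordinary BC. With $\tilde A_k=\tilde H_k^HZ_k^{-1}\tilde H_k$, its DPC rates are
\begin{align*}
\tilde R_k=\log\det(I+\Sigma_k\tilde A_k)-\log\det(I+\Sigma_{k-1}\tilde A_k).
\end{align*}

\begin{proposition}\label{p:upper}
For any order and any feasible $\{V_k\}$, we have $\tilde R_k\ge R_k$, and $\tilde R_k$ is convex in $\Phi_k$.
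\end{proposition}
\begin{IEEEproof}
Given in Appendix \ref{a:upper}.
\end{IEEEproof}

Consider the MAC with channels $\tilde H_k^H$, noise covariance $T\succ0$, and input covariances $Q_k\succeq0$ subject to $\sum_k\tr(Z_kQ_k)\le p$. Its capacity region $\cC_{\rm MAC}(\Phi,T,p)$ consists of the nonnegative tuples for which some such $\{Q_k\}$ satisfies
\begin{align*}
\sum_{k\in\mathcal A}R_k\le\log\frac{\det\big(T+\sum_{k\in\mathcal A}\tilde H_k^HQ_k\tilde H_k\big)}{\det T}
\end{align*}
for all $\mathcal A\subseteq\{1,\ldots,K\}$. We use the following form of the duality theorem of \cite{VJG}. It is that theorem applied to the whitened channels $Z_k^{-1/2}\tilde H_kT^{-1/2}$.

\begin{fact}\label{f:vjg}
For any order and any $V_k\succeq0$, the tuple $(\tilde R_k)$ lies in $\cC_{\rm MAC}(\Phi,T,\tr(T\sum_kV_k))$.
\end{fact}

The uplink problem is the concave maximization
\begin{align}
u(\Phi,T)=\max_{\{Q_k\succeq0\}}\ \sum_j\delta_j\log\frac{\det T_j}{\det T}-\sum_k\tr(Z_kQ_k),\label{e:up}
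\end{align}
where
\begin{align}
T_j=T+\sum_{k\ge j}\tilde H_k^HQ_k\tilde H_k,\qquad T_{K+1}=T.\label{e:Tj}
\end{align}
The maximum is attained because $Z_k\succ0$. Since $\sum_k\mu_kR_k=\sum_j\delta_j\sum_{k\ge j}R_k$, we have
\begin{align}
\sum_k\mu_kR_k\le u(\Phi,T)+p\quad\text{on }\cC_{\rm MAC}(\Phi,T,p).\label{e:weak}
\end{align}
The power budget that we assign to the uplink is
\begin{align}
s(T)=\max_{\Sigma\in\cD}\tr(T\Sigma),
\end{align}
which by (\ref{e:lmi}) is the value of a semidefinite program.

\subsection{Strong Duality}
For the algorithm it is useful to allow a small penalty $\epsilon\ge0$:
\begin{align*}
\mathtt{(P2.1)}:\ v_\epsilon=\max_{\{V_k\succeq0\}}\ &\sum_k\mu_kR_k-\epsilon\,\tr(\Sigma_K)\\
\mathtt{s.t.}\ \ &\Sigma_K\in\cD.
\end{align*}
Here $v_0$ is the value of $\mathtt{(P2)}$, and $v_0-\epsilon P\le v_\epsilon\le v_0$ because $\sigma(S)\preceq S$. A feasible point is called \emph{stationary} if no feasible direction has a positive directional derivative. Define
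\begin{align}
c_\epsilon(\Phi)=\inf_{T\succeq0,\ T+\epsilon I\succ0}\ s(T)+u(\Phi,T+\epsilon I).\label{e:c}
\end{align}

\begin{proposition}\label{p:strong}
Let $\epsilon\ge0$.
\begin{enumerate}
\item The objective in (\ref{e:c}) is convex in $T$, and $c_\epsilon$ is convex in $\Phi$.
\item $v_\epsilon=\inf_\Phi c_\epsilon(\Phi)$, and every stationary point of $\mathtt{(P2.1)}$ attains $v_\epsilon$.
\item If $\epsilon>0$, the infimum over $\Phi$ is attained at a point with $\|\Phi_k\|^2\le1-\theta$ for all $k$, where $\theta=1/(2+\|G\|_F^2/\epsilon)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Given in Appendix \ref{a:strong}.
\end{IEEEproof}

The case $\epsilon=0$ gives the duality between the two regions.

\begin{proposition}\label{p:region}
The secrecy capacity region is
\begin{align}
\cC=\bigcap_{\Phi}\ \bigcap_{T\succ0}\ \cC_{\rm MAC}\big(\Phi,T,s(T)\big).\label{e:region}
\end{align}
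Moreover,
\begin{align}
\max_{R\in\cC}\sum_k\mu_kR_k=v_0=\inf_\Phi\inf_{T\succ0}\big[s(T)+u(\Phi,T)\big].\label{e:main}
\end{align}
\end{proposition}
\begin{IEEEproof}
Each MAC region in (\ref{e:region}) is convex. By Proposition \ref{p:upper} and Fact \ref{f:vjg}, it therefore contains $\cC$. By (\ref{e:weak}) and Proposition \ref{p:strong}, every point of the intersection has weighted sum at most $v_0$. An optimum of $\mathtt{(P2)}$ has nonnegative rates, so $v_0$ is attained in $\cC$. This proves (\ref{e:main}). After relabeling and scaling, the argument applies to every positive weight vector. Since $\cC$ is compact, convex and closed under decreasing the rates within the orthant, it contains the intersection.
\end{IEEEproof}

\begin{remark}
Several ingredients come from earlier work. The matrix $\Phi_k$ is the noise correlation of \cite{KW,OH}, here with one copy per receiver. The minimization over $T$ is the minimax duality of \cite{Yu,ZZL}, applied to the set $\cD$. The matrices $Y_k$ in Appendix \ref{a:strong} are a form of the enhanced noise covariances of \cite{WSS,EU}. Those converses start from first-order conditions, so the global optimality of stationary points is close to implicit in them; for $K=1$ it is stated in \cite{Muk}. That property alone gives no polynomial bound on the work needed to find such a point. What is added here is the reduction (\ref{e:region}) to ordinary MACs, its convexity, and the algorithm below.
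\end{remark}

\subsection{Algorithm for $\mathtt{(P2)}$}
By Proposition \ref{p:strong}, $v_\epsilon$ is given by three nested convex problems, in $\Phi$, $T$ and $\{Q_k\}$. It remains to return to the downlink. From the uplink covariances (\ref{e:Tj}) we set
\begin{align}
V_k&=\mu_k\big(T_{k+1}^{-1}-T_k^{-1}\big),\label{e:map}\\
W_k&=\sigma^{-1}(\Sigma_k)-\sigma^{-1}(\Sigma_{k-1}).\label{e:map2}
\end{align}
In a non-convex problem, a nearly optimal dual point need not yield a nearly optimal primal point. We prove that (\ref{e:map}) does so when $\epsilon>0$ and the weights are distinct. Both conditions can be arranged at negligible cost. The procedure is listed in Table \ref{t:alg}.

\begin{table}[t]
\caption{Algorithm for Solving $\mathtt{(P2)}$ to Accuracy $\xi$}\label{t:alg}
\hrule\vspace{0.1cm}\centerline{\textbf{Algorithm 1}}\vspace{0.1cm}\hrule\vspace{0.15cm}
\begin{itemize}
\item[a)] Replace $\mu_k$ by $(1-\kappa)\mu_k+\kappa k/K$. The constants $\kappa$, $\epsilon$ and $\nu$ are specified in Appendix \ref{a:alg}.
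\item[b)] Find a $\nu$-minimizer $\Phi$ of $c_\epsilon$ over $\|\Phi_k\|^2\le1-\theta$, evaluating $c_\epsilon$ by (\ref{e:c}) and (\ref{e:up}).
\item[c)] For this $\Phi$, find a $\nu$-minimizer $T$ in (\ref{e:c}). Then find a $\nu$-maximizer $\{Q_k\}$ of the uplink problem with noise $T+\epsilon I$.
\item[d)] Compute $\{W_k\}$ by (\ref{e:map}) and (\ref{e:map2}).
\item[e)] Scale all $W_k$ by the largest factor in $(0,1]$ that gives $S_K\in\cS$. Switch off any receiver whose rate is negative.
\end{itemize}
\vspace{0.1cm}\hrule
\end{table}

\begin{proposition}\label{p:alg}
Suppose that all data have rational real and imaginary parts, and let $0<\xi<1$. Algorithm 1 returns feasible covariances with nonnegative rates and $\sum_k\mu_kR_k\ge v_0-\xi$. It can be implemented deterministically in time polynomial in the encoding length of the data and $\log(1/\xi)$.
\end{proposition}
\begin{IEEEproof}
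Given in Appendix \ref{a:alg}.
\end{IEEEproof}

The running time is thus polynomial in the numbers of receivers, antennas and constraints, and in the logarithm of the signal-to-noise ratio. The proof uses nested ellipsoid methods, and we do not claim that this implementation is fast in practice. For numerical work one can run a local method on $\mathtt{(P2)}$ and use any pair $(\Phi,T)$ in (\ref{e:main}) to bound its loss.

\section{A Worked Example}\label{s:ex}
We illustrate the duality on an instance that can be checked by hand. Let $M=K=2$ and $(\mu_1,\mu_2)=(1/2,1)$, with only the sum-power constraint $P=3$, and let
\begin{align*}
H_1=\tfrac13[5,\ 2],\quad H_2=\tfrac1{2\sqrt3}[4,\ -1],\quad G=[1,\ 0].
\end{align*}
No channel is a degraded version of another. The covariances
\begin{align*}
W_1=\frac13\begin{bmatrix}1&2\\2&4\end{bmatrix},\qquad
W_2=\frac23\begin{bmatrix}1&-1\\-1&1\end{bmatrix}
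\end{align*}
use power $3$ and give $R_1=\log3$ and $R_2=\log(3/2)$.

For the uplink, take $\Phi_1=1/3$, $\Phi_2=1/\sqrt3$ and $T=\diag(2/3,1/6)$. Writing $a$ for the first diagonal entry of $S$, we find
\begin{align*}
s(T)=\max_{0\le a\le3}\ \frac{2a}{3(1+a)}+\frac{3-a}{6}=\frac23.
\end{align*}
The objective in (\ref{e:up}) is
\begin{align*}
\tfrac12\log\big(1+\tfrac{16}3Q_1\big)+\log(1+Q_2)-\tfrac89Q_1-\tfrac23Q_2,
\end{align*}
which is largest at $Q_1=3/8$ and $Q_2=1/2$. Hence $s(T)+u(\Phi,T)=\frac12\log3+\log\frac32$, which certifies that $W_1$ and $W_2$ are globally optimal. Formulas (\ref{e:map}) and (\ref{e:map2}) return exactly these two matrices.

\section{Conclusion}\label{s:con}
We have determined globally optimal signaling for the Gaussian MIMO broadcast channel with an external eavesdropper. Treating the eavesdropper as indefinite noise leads to an exact SDR for single-antenna receivers. In general it leads to an uplink-downlink duality for the whole secrecy capacity region, and to a polynomial-time algorithm for the weighted secrecy sum-rate. An algorithm with a low-degree polynomial bound remains to be found.

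\appendix
\subsection{Proof of Proposition \ref{p:change}}\label{a:change}
Let $E=G^HG$. The matrix $\sigma(S)$ is a Schur complement of a positive semidefinite matrix, so $\sigma(S)\succeq0$. Also,
\begin{gather}
\sigma(S)=(I+SE)^{-1}S=S(I+ES)^{-1},\nonumber\\
I-G\sigma(S)G^H=(I+GSG^H)^{-1}.\label{e:margin}
\end{gather}
Thus $\sigma(S)\in\cO$. On $\cO$ the map
\begin{align}
\Sigma\mapsto(I-\Sigma E)^{-1}\Sigma=\Sigma+\Sigma G^H(I-G\Sigma G^H)^{-1}G\Sigma\label{e:inv}
\end{align}
has positive semidefinite values, and substitution shows that it inverts $\sigma$. Next,
\begin{align*}
\sigma(S)-\sigma(S')=(I+SE)^{-1}(S-S')(I+ES')^{-1}.
\end{align*}
So ranks of differences are preserved, and the derivatives of $\sigma$ and $\sigma^{-1}$ are congruences. Both domains are convex, and integration along segments gives monotonicity. This proves part 1.

Condition (\ref{e:lmi}) says that $\Sigma\preceq\sigma(S)$. If also $\Sigma\succeq0$, then $\Sigma\in\cO$ and $0\preceq\sigma^{-1}(\Sigma)\preceq S$, so $\sigma^{-1}(\Sigma)\in\cS$. This gives the description of $\cD$ and its convexity. Compactness follows from the continuity of $\sigma$, and the rest of part 2 from part 1. For later use, note that if $s_0>0$ and $s_0I\in\cS$, then
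\begin{align}
\rho I\in\cD,\qquad\rho=s_0/(1+s_0\|G\|_F^2).\label{e:rho}
\end{align}

For any $H$ we have $I+\sigma(S)(H^HH-E)=(I+SE)^{-1}(I+SH^HH)$. Hence
\begin{align}
\det\big(I+\sigma(S)(H^HH-E)\big)=\frac{\det(I+HSH^H)}{\det(I+GSG^H)}.\label{e:det}
\end{align}
It follows that $R_k=\log\det(I+\Sigma_kA_k)-\log\det(I+\Sigma_{k-1}A_k)$. This equals both expressions in (\ref{e:newrate}), since $\det(\Omega_k+J_k\Sigma J_k^H)=\det\Omega_k\det(I+\Sigma A_k)$.

Call a Hermitian matrix $A$ \emph{admissible} if $\det(I+\Sigma A)>0$ on $\cO$. By (\ref{e:det}) each $A_k$ is admissible, and so is every $A\succeq0$. We prove part 4 for any admissible $A$. The matrix $B(\Sigma)=(I+A\Sigma)^{-1}A=A(I+\Sigma A)^{-1}$ is Hermitian and is the gradient of $\log\det(I+\Sigma A)$. It satisfies
\begin{align}
B(\Sigma')-B(\Sigma)=B(\Sigma')(\Sigma-\Sigma')B(\Sigma).\label{e:res}
\end{align}
Its derivative in a direction $X\succeq0$ is therefore $-BXB\preceq0$, so $B$ is nonincreasing. For $0\le t\le1$,
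\begin{align*}
&\det\big(I+tV_k^{1/2}B(\Sigma_{k-1})V_k^{1/2}\big)\\
&\qquad=\frac{\det(I+(\Sigma_{k-1}+tV_k)A)}{\det(I+\Sigma_{k-1}A)}>0.
\end{align*}
The matrix on the left thus stays positive definite up to $t=1$. Decreasing $\Sigma_{k-1}$ increases that matrix, and hence its determinant. This proves part 4.

\subsection{Proof of Proposition \ref{p:sdr}}\label{a:sdr}
Take $V_j\succeq0$ with $\Sigma_K\in\cD$. Fix $k$ and drop it from $V$, $J$, $\Omega$ and $\gamma$. Let
\begin{align*}
X=\Omega+J\Sigma_{k-1}J^H,\qquad C=V^{1/2}J^HX^{-1}JV^{1/2}.
\end{align*}
The first diagonal entry of $X$ is positive, and the remaining diagonal block is $G\Sigma_{k-1}G^H-I\prec0$. So $X$ is nonsingular with exactly one positive eigenvalue, and $C$ has at most one. Let $\lambda$ be the largest eigenvalue of $C$, let $e$ be a unit eigenvector for it, and put $v=V^{1/2}e$. Then
\begin{align}
vv^H\preceq V,\qquad v^HB_k(\Sigma_{k-1})v=\lambda.\label{e:v}
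\end{align}
We claim that
\begin{align}
JVJ^H/\gamma\succeq X\iff\lambda\ge\gamma.\label{e:equiv}
\end{align}

Suppose that the left side holds. The largest eigenvalue of $X-tJVJ^H$ is positive at $t=0$ and nonpositive at $t=1/\gamma$. It vanishes at some $t\in(0,1/\gamma]$. There $\det(I-tC)=0$, so $\lambda\ge1/t\ge\gamma$.

Conversely, suppose that $\lambda\ge\gamma$, and let $x=X^{-1}Jv$. Then $x^HXx=\lambda>0$. Since $X$ has only one positive eigenvalue, $w^HXw\le0$ whenever $x^HXw=0$. For any $y$, the choice $w=y-x(x^HXy)/\lambda$ gives $y^HXy\le|v^HJ^Hy|^2/\lambda$. Hence $X\preceq Jvv^HJ^H/\lambda\preceq JVJ^H/\gamma$, which proves (\ref{e:equiv}).

Now let $\{W_k\}$ be feasible for $\mathtt{(P1)}$. All eigenvalues of $C$ other than $\lambda$ lie in $(-1,0]$, so $1+\gamma\le\det(I+C)\le1+\lambda$. By (\ref{e:equiv}), $(\{V_k\},S_K)$ is feasible for $\mathtt{(SDR1)}$ with the same power.

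Conversely, let $(\{V_k\},S)$ be feasible for $\mathtt{(SDR1)}$. Let $V_k'=v_kv_k^H$, with $v_k$ from (\ref{e:v}), and let $\Sigma_k'$ be the partial sums. Since $\Sigma_{k-1}'\preceq\Sigma_{k-1}$, we have $v_k^HB_k(\Sigma_{k-1}')v_k\ge\gamma_k$. So $v_k\ne0$, and $\{V_k'\}$ meets all the rate targets. Its transmit covariance is $\sigma^{-1}(\Sigma_K')\preceq S$. The two problems therefore have the same value.

If $(\{V_k\},S)$ is optimal, the traces of $\sigma^{-1}(\Sigma_K')$ and $S$ agree, so these matrices are equal. Then $\Sigma_K'=\sigma(S)\succeq\Sigma_K$, which forces $V_k'=V_k$ for all $k$. Each $W_k$ has rank one by Proposition \ref{p:change}.

\subsection{Proof of Proposition \ref{p:upper}}\label{a:upper}
Let $\Gamma=\left[\begin{smallmatrix}I&\Phi_k\\\Phi_k^H&I\end{smallmatrix}\right]\succ0$. Block inversion gives $J_k^H\Gamma^{-1}J_k=G^HG+\tilde A_k$. Applying (\ref{e:det}) with $H=\Gamma^{-1/2}J_k$, we obtain
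\begin{align*}
\tilde R_k={}&\log\frac{\det(\Gamma+J_kS_kJ_k^H)}{\det(\Gamma+J_kS_{k-1}J_k^H)}\\
&-\log\frac{\det(I+GS_kG^H)}{\det(I+GS_{k-1}G^H)}.
\end{align*}
The first term is the mutual information between a Gaussian input of covariance $W_k$ and its image under $J_k$ in Gaussian noise of covariance $\Gamma+J_kS_{k-1}J_k^H$. Discarding the last $N_e$ outputs cannot increase it, and yields the first term of (\ref{e:rate}). So $\tilde R_k\ge R_k$.

For every $C\succeq0$, the function
\begin{align}
N\mapsto\log\det(N+C)-\log\det N\label{e:dc}
\end{align}
is convex on $N\succ0$ \cite{DC}. Since $\Gamma$ is affine in $\Phi_k$, the rate $\tilde R_k$ is convex in $\Phi_k$.

\subsection{Proof of Proposition \ref{p:strong}}\label{a:strong}
In the next three lemmas, $A_1,\ldots,A_K$ are \emph{any} admissible matrices, and $B_k$, $R_k$ and $\mathtt{(P2.1)}$ are formed from them through the last expression in (\ref{e:newrate}).

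\begin{lemma}\label{l:inertia}
Let $\Sigma\in\cO$ and $Y\succ0$. Then $(\Sigma+Y)^{-1}\succeq B_k(\Sigma)$ if and only if $Y^{-1}\succeq A_k$.
\end{lemma}
\begin{IEEEproof}
For $0\le t\le1$,
\begin{align*}
&(t\Sigma+Y)^{-1}-B_k(t\Sigma)\\
&\qquad=(I+tA_k\Sigma)^{-1}(I-A_kY)(t\Sigma+Y)^{-1}.
\end{align*}
This Hermitian matrix is continuous in $t$ and has constant rank. Its inertia is therefore the same at $t=0$ and $t=1$.
\end{IEEEproof}

\begin{lemma}\label{l:kkt}
Let $\{V_k\}$ be stationary for $\mathtt{(P2.1)}$. There are $T\succeq0$ with $\tr(T\Sigma_K)=s(T)$, and $T_1\succeq\cdots\succeq T_{K+1}=T+\epsilon I$, such that
\begin{align}
T_k&\succeq\mu_kB_k(\Sigma_{k-1}),\label{e:k1}\\
T_{k+1}&=(I+T_kV_k/\mu_k)^{-1}T_k,\label{e:k2}\\
R_k&=\log\det(I+V_kT_k/\mu_k).\label{e:k3}
\end{align}
\end{lemma}
\begin{IEEEproof}
Put $\Delta_k=\mu_k[B_k(\Sigma_{k-1})-B_k(\Sigma_k)]\succeq0$. The gradient of the objective with respect to $V_k$ is
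\begin{align*}
D_k=\mu_kB_k(\Sigma_k)-\sum_{j>k}\Delta_j-\epsilon I.
\end{align*}
By stationarity, $\{V_k\}$ maximizes $\sum_k\tr(D_kV_k')$ over all $V_k'\succeq0$ with $\sum_kV_k'\preceq\Sigma$ for some $\Sigma\in\cD$. This convex problem satisfies Slater's condition, by (\ref{e:rho}). So there is a multiplier $T\succeq0$ with $T\succeq D_k$ for all $k$ and $\sum_k\tr(D_kV_k)=s(T)$. Since
\begin{align*}
\textstyle\sum_k\tr(D_kV_k)\le\tr(T\Sigma_K)\le s(T),
\end{align*}
we get $\tr(T\Sigma_K)=s(T)$ and $(T-D_k)V_k=0$.

Define $T_{K+1}=T+\epsilon I$ and $T_k=T_{k+1}+\Delta_k$. Then
\begin{align*}
T-D_k=T_{k+1}-\mu_kB_k(\Sigma_k)=T_k-\mu_kB_k(\Sigma_{k-1}).
\end{align*}
This matrix is positive semidefinite and annihilates $V_k$, which gives (\ref{e:k1}) and (\ref{e:k3}). Together with (\ref{e:res}) it also gives
\begin{align*}
T_k-T_{k+1}=\mu_kB_k(\Sigma_{k-1})V_kB_k(\Sigma_k)=T_kV_kT_{k+1}/\mu_k,
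\end{align*}
which is (\ref{e:k2}).
\end{IEEEproof}

\begin{lemma}\label{l:cert}
Let $\{V_k\}$ be feasible, and let $T_1,\ldots,T_{K+1}\succ0$ satisfy (\ref{e:k1}) and (\ref{e:k2}). Put $Y_k=\sum_{j\le k}\delta_jT_j^{-1}\succ0$. Then $Y_k^{-1}\succeq A_k$. Moreover, if $\Phi$ satisfies
\begin{align}
\tilde H_kY_k\tilde H_k^H\preceq Z_k,\ \forall k,\label{e:dualfeas}
\end{align}
then
\begin{align}
u(\Phi,T_{K+1})\le{}&\sum_k\mu_k\log\det(I+V_kT_k/\mu_k)\nonumber\\
&-\tr(T_{K+1}\Sigma_K).\label{e:cert}
\end{align}
\end{lemma}
\begin{IEEEproof}
Inverting (\ref{e:k2}) gives (\ref{e:map}). By induction on $k$, (\ref{e:map}) gives
\begin{align}
\Sigma_{k-1}+Y_k=\mu_kT_k^{-1},\qquad\Sigma_k+Y_k=\mu_kT_{k+1}^{-1}.\label{e:chain}
\end{align}
So (\ref{e:k1}) reads $(\Sigma_{k-1}+Y_k)^{-1}\succeq B_k(\Sigma_{k-1})$, and Lemma \ref{l:inertia} gives $Y_k^{-1}\succeq A_k$.

For any $Q_k\succeq0$, let $T_j'=T_{K+1}+\sum_{k\ge j}\tilde H_k^HQ_k\tilde H_k$. By concavity,
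\begin{align*}
\log\det T_j'\le\log\det T_j+\tr(T_j^{-1}T_j')-M.
\end{align*}
By (\ref{e:dualfeas}) and (\ref{e:chain}),
\begin{align*}
&\sum_j\delta_j\tr(T_j^{-1}T_j')\\
&\quad=\tr(Y_KT_{K+1})+\sum_k\tr(\tilde H_kY_k\tilde H_k^HQ_k)\\
&\quad\le M-\tr(T_{K+1}\Sigma_K)+\sum_k\tr(Z_kQ_k).
\end{align*}
As $\sum_j\delta_j=1$, the uplink objective is at most
\begin{align*}
\sum_j\delta_j\log\frac{\det T_j}{\det T_{K+1}}-\tr(T_{K+1}\Sigma_K).
\end{align*}
The sum here equals $\sum_k\mu_k\log(\det T_k/\det T_{k+1})$. With (\ref{e:k2}), this gives (\ref{e:cert}).
\end{IEEEproof}

We now prove the proposition in three steps.

\emph{Step 1: positive definite multipliers.} Let $\{V_k\}$ be stationary with objective value $f$, and take $T$ and $\{T_k\}$ from Lemma \ref{l:kkt}. For $t>0$ put $T_1^t=T_1+tI$, and define $T_2^t,\ldots,T_{K+1}^t$ by the recursion (\ref{e:k2}). The map in (\ref{e:k2}) is $\sigma$ with $G$ replaced by $(V_k/\mu_k)^{1/2}$. It is therefore monotone and continuous, and it preserves positive definiteness. Hence $T_k^t\succ0$, $T_k^t\succeq T_k$, and $T_k^t\to T_k$ as $t\to0$. In particular, Lemma \ref{l:cert} applies to $\{T_k^t\}$.

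Put $T^t=T_{K+1}^t-\epsilon I\succeq0$. If $\Phi^t$ satisfies (\ref{e:dualfeas}) for $\{T_k^t\}$, then (\ref{e:cert}), (\ref{e:k3}) and $s(T)=\tr(T\Sigma_K)$ give
\begin{align}
\limsup_{t\to0}\ \big[s(T^t)+u(\Phi^t,T^t+\epsilon I)\big]\le f.\label{e:lim}
\end{align}
When $\epsilon>0$, the $T_k$ are already positive definite, and the bound holds at $t=0$ without a limit.

\emph{Step 2: convexity.} Convexity in $T$ follows from (\ref{e:dc}), because $s$ and $u$ are maxima of convex functions of $T$. Next, fix $\Phi$. We claim that
\begin{align}
c_\epsilon(\Phi)=\max_{V_k\succeq0,\ \Sigma_K\in\cD}\ \sum_k\mu_k\tilde R_k-\epsilon\,\tr(\Sigma_K).\label{e:cprimal}
\end{align}
The inequality $\ge$ follows from Fact \ref{f:vjg} and (\ref{e:weak}), with noise $T+\epsilon I$. For $\le$, apply Step 1 to a maximizer, with the admissible matrices $\tilde A_k$. Lemma \ref{l:cert} gives $Y_k^{-1}\succeq\tilde H_k^HZ_k^{-1}\tilde H_k$, which is equivalent to (\ref{e:dualfeas}). So (\ref{e:lim}) holds with $\Phi^t=\Phi$, and (\ref{e:cprimal}) follows. By (\ref{e:cprimal}) and Proposition \ref{p:upper}, $c_\epsilon$ is convex and $c_\epsilon(\Phi)\ge v_\epsilon$.

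\emph{Step 3: closing the gap.} Apply Step 1 to any stationary point, with $A_k=H_k^HH_k-G^HG$. Lemma \ref{l:cert} gives $Y_k^{-1}+G^HG\succeq H_k^HH_k$. Since $\sigma(Y_k)=(Y_k^{-1}+G^HG)^{-1}$, this means $H_k\sigma(Y_k)H_k^H\preceq I$. Choose
\begin{align}
\Phi_k=H_kY_kG^H(I+GY_kG^H)^{-1}.\label{e:phi}
\end{align}
Expanding and using (\ref{e:sigma}), we get
\begin{align*}
\tilde H_kY_k\tilde H_k^H+\Phi_k\Phi_k^H=H_k\sigma(Y_k)H_k^H\preceq I,
\end{align*}
which is (\ref{e:dualfeas}). Equation (\ref{e:phi}) can also be written as $\Phi_k=\tilde H_kY_kG^H$. With $g=\|G\|^2\|Y_k\|$, it follows that
\begin{align*}
\Phi_k\Phi_k^H\preceq g\,\tilde H_kY_k\tilde H_k^H\preceq g\,(I-\Phi_k\Phi_k^H).
\end{align*}
Thus $\|\Phi_k\|^2\le g/(1+g)<1$, and this choice is allowed. Now (\ref{e:lim}) and Step 2 give
\begin{align*}
\inf_\Phi c_\epsilon(\Phi)\le f\le v_\epsilon\le\inf_\Phi c_\epsilon(\Phi).
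\end{align*}
A stationary point exists by compactness, so part 2 holds. If $\epsilon>0$, we take $t=0$. Then $c_\epsilon(\Phi)=v_\epsilon$, and $T_j\succeq\epsilon I$ gives $\|Y_k\|\le1/\epsilon$. Hence $g/(1+g)\le1-\theta$, which proves part 3.

\subsection{Proof of Proposition \ref{p:alg}}\label{a:alg}
We use the following consequence of the ellipsoid method. It is the reduction of weak optimization to weak membership \cite[Sec.~4.3]{GLS}, applied to a truncated epigraph and followed by a small contraction toward the center.

\begin{fact}\label{f:gls}
Let $\mathcal X$ be a convex body that contains a given ball of radius $1/\Lambda$, lies in the ball of radius $\Lambda$ about the origin, and has a polynomial-time membership test. Let $f$ be convex on $\mathcal X$ with $|f|\le\Lambda$. Suppose that $f$ can be evaluated at rational points to any number of bits in polynomial time. Then a rational $\nu$-minimizer in $\mathcal X$ can be found deterministically in time polynomial in the input length, the dimension, $\log\Lambda$ and $\log(1/\nu)$.
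\end{fact}

We may assume that $\xi$ is a power of $1/2$. Let $n$ be the encoding length of the data plus $\log(1/\xi)$. Call a positive constant \emph{moderate} if it is computable in polynomial time from the data and $\xi$, and lies between $2^{-\mathrm{poly}(n)}$ and $2^{\mathrm{poly}(n)}$. The tolerance $\nu$ is chosen last, and no other constant depends on it.

\emph{Step 1: parameters.} Let $h\ge1$ be a moderate upper bound on all $\|H_k\|+\|G\|$. Then $|R_k|\le Ph^2$ at every feasible point. Take
\begin{align*}
\kappa=\frac{\xi}{8K(1+Ph^2)},\qquad\epsilon=\frac{\xi}{4P}.
\end{align*}
Step a) changes the objective by at most $\xi/8$ at every feasible point. From now on we use the new weights. They satisfy $\mu_K=1$ and $\delta_k\ge\delta$, where $\delta=\kappa/K$. Since $v_\epsilon\ge v_0-\xi/4$, it suffices to reach the weighted sum-rate $v_\epsilon-\xi/4$.

\emph{Step 2: the nested problems.} Let $\|\Phi_k\|^2\le1-\theta$, so that $Z_k\succeq\theta I$, and let $T\succeq0$. Consider an exact maximizer $\{Q_k\}$ for $u(\Phi,T+\epsilon I)$. Let $T_j$ be its matrices (\ref{e:Tj}), with $T_{K+1}=T+\epsilon I$, and let $Y_k=\sum_{j\le k}\delta_jT_j^{-1}$. The gradient of the uplink objective with respect to $Q_k$ is $\tilde H_kY_k\tilde H_k^H-Z_k$. Optimality therefore gives (\ref{e:dualfeas}), and complementary slackness gives
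\begin{align}
\sum_k\tr(Z_kQ_k)=M-\tr(Y_KT_{K+1})\le M.\label{e:cs}
\end{align}
So the uplink problem may be restricted to $\sum_k\tr(Q_k)\le M/\theta$. Using $\log\det(I+X)\le\tr(X)$ for $X\succeq0$, we get $0\le u\le\bar u$, where $\bar u=Mh^2/(\theta\epsilon)$.

By (\ref{e:rho}), $s(T)\ge\rho\,\tr(T)$. Comparison with $T=0$ shows that (\ref{e:c}) may be restricted to $\tr(T)\le\bar u/\rho$. The value $s(T)$ is the maximum over $\cS$ of $\tr(T\sigma(S))$, which is concave in $S$ by (\ref{e:lmi}).

The domains of $S$, $\{Q_k\}$, $T$ and $\Phi$ all have moderate inner and outer radii and exact polynomial-time membership tests. The objectives have moderate bounds on them. We apply Fact \ref{f:gls} first to evaluate $s$ and $u$, then to evaluate $c_\epsilon$, and then to minimize $c_\epsilon$. The depth of the nesting is constant, so the time is polynomial in $n$ and $\log(1/\nu)$. By Proposition \ref{p:strong}, the pair found in steps b) and c) satisfies
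\begin{align}
s(T)+u(\Phi,T+\epsilon I)\le v_\epsilon+2\nu.\label{e:near}
\end{align}

\emph{Step 3: stability of the downlink solution.} Fix this pair, write $u=u(\Phi,T+\epsilon I)$, and let $T_j$ and $Y_k$ be as in Step 2. Let $\Sigma_k^\circ$ be the partial sums of the matrices (\ref{e:map}). By (\ref{e:chain}), $\Sigma_k^\circ=\mu_kT_{k+1}^{-1}-Y_k$. Let $\{V_k^\star\}$ be an optimal solution of $\mathtt{(P2.1)}$, with partial sums $\Sigma_k^\star$. Define
\begin{align}
E_k&=T_{k+1}^{1/2}(\Sigma_k^\star+Y_k)T_{k+1}^{1/2}/\mu_k\nonumber\\
&=I+T_{k+1}^{1/2}(\Sigma_k^\star-\Sigma_k^\circ)T_{k+1}^{1/2}/\mu_k.\label{e:Ek}
\end{align}
These matrices are positive definite. We show that they are close to $I$.

By (\ref{e:dualfeas}), $\tilde A_k\preceq Y_k^{-1}$. Lemma \ref{l:inertia} then shows that, at $\{V_k^\star\}$,
\begin{align*}
R_k\le\tilde R_k&\le\log\frac{\det(\Sigma_k^\star+Y_k)}{\det(\Sigma_{k-1}^\star+Y_k)}\\
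&=\log\frac{\det T_k}{\det T_{k+1}}+\log\det E_k\\
&\qquad-\log\det\frac{\mu_{k-1}E_{k-1}+\delta_kI}{\mu_k}.
\end{align*}
The last term is zero for $k=1$. Define $\psi_K(x)=x-1-\log x$ and, for $k<K$,
\begin{align*}
\psi_k(x)=\mu_{k+1}\log\frac{\mu_kx+\delta_{k+1}}{\mu_{k+1}}-\mu_k\log x.
\end{align*}
By (\ref{e:cs}) and (\ref{e:Ek}),
\begin{gather*}
u=\sum_k\mu_k\log\frac{\det T_k}{\det T_{k+1}}-M+\tr(Y_KT_{K+1}),\\
\tr(T_{K+1}\Sigma_K^\star)=\tr(E_K)-\tr(Y_KT_{K+1}).
\end{gather*}
Summing the rate bounds with weights $\mu_k$ therefore yields
\begin{align*}
\sum_k\mu_kR_k-\tr(T_{K+1}\Sigma_K^\star)\le u-\sum_k\tr\big(\psi_k(E_k)\big).
\end{align*}
The left side is at least $v_\epsilon-s(T)$. By (\ref{e:near}), $\sum_k\tr(\psi_k(E_k))\le2\nu$.

Now $\psi_k(1)=0$, $\psi_K'(x)=(x-1)/x$, and
\begin{align*}
\psi_k'(x)=\frac{\mu_k\delta_{k+1}(x-1)}{x(\mu_kx+\delta_{k+1})},\quad k<K.
\end{align*}
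Each $\psi_k$ thus increases away from $x=1$, and $|\psi_k'(x)|\ge\frac49\delta^2|x-1|$ on $[\frac12,\frac32]$. Hence
\begin{align*}
\psi_k(x)\ge\tfrac15\delta^2\min\{(x-1)^2,\tfrac14\},\quad x>0.
\end{align*}
For $\nu<\delta^2/40$ we conclude that $\|E_k-I\|\le\sqrt{10\nu}/\delta$. Since $T_{k+1}\succeq\epsilon I$, (\ref{e:Ek}) gives
\begin{align}
\|\Sigma_k^\star-\Sigma_k^\circ\|\le\sqrt{10\nu}/(\delta\epsilon).\label{e:close}
\end{align}

\emph{Step 4: the computed solution.} Let $\hat T_j$ be the matrices (\ref{e:Tj}) of the $\nu$-maximizer found in step c). On the restricted domains all such matrices lie between $\epsilon I$ and $\tau I$ for a moderate $\tau$. There $\log\det$ is $\tau^{-2}$-strongly concave in the Frobenius norm, so
\begin{align*}
\frac{\delta}{2\tau^2}\|\hat T_j-T_j\|_F^2\le\nu.
\end{align*}
Also, $\|\hat T_j^{-1}-T_j^{-1}\|\le\|\hat T_j-T_j\|/\epsilon^2$. Together with (\ref{e:close}), this shows that the computed partial sums $\hat\Sigma_k$ are within a moderate multiple of $\sqrt\nu$ of $\Sigma_k^\star$. Their increments are positive semidefinite, because $\hat T_k\succeq\hat T_{k+1}$.

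By (\ref{e:margin}), $I-G\Sigma_k^\star G^H\succeq I/(1+Ph^2)$. So for $\nu$ below a moderate threshold we have $\hat\Sigma_k\in\cO$, and (\ref{e:inv}) has a moderate Lipschitz constant between $\Sigma_k^\star$ and $\hat\Sigma_k$. The matrices of step d) are therefore positive semidefinite and within a moderate multiple of $\sqrt\nu$ of the matrices $W_k^\star$ that correspond to $\{V_k^\star\}$.

Since $P$ and the $P_l$ are positive and moderate, the scaling in step e) moves them by at most another moderate multiple of $\sqrt\nu$. The rates (\ref{e:rate}) have a moderate Lipschitz constant on the positive semidefinite cone, and the weighted sum-rate of $\{W_k^\star\}$ is at least $v_\epsilon$. A sufficiently small moderate $\nu$ thus gives a weighted sum-rate of at least $v_\epsilon-\xi/4$.

Finally, the sign of each rate is decided exactly by comparing rational determinants. Switching off the receivers with negative rates preserves feasibility and lowers no rate, by Proposition \ref{p:change}. Steps d) and e) use only rational arithmetic on numbers of polynomial length. This completes the proof.

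\end{document}
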